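\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ucd}{\underline{\mathrm{cd}}}
\newcommand{\ugd}{\underline{\mathrm{gd}}}
\newcommand{\uugd}{\underline{\underline{\mathrm{gd}}}}
\newcommand{\uE}{\underline{E}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\sing}{\mathrm{sing}}

\title{Classifying spaces for proper actions of Bredon duality groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Bredon cohomological dimension of a Bredon duality group can exceed its virtual cohomological dimension, and that Bredon--Poincar\'e duality groups realize every set of dimensions of Weyl groups. This answers questions of Mart\'inez-P\'erez and St.~John-Green. We also prove that a Bredon--Poincar\'e duality group whose finite subgroups are nilpotent has no such dimension gap, and we apply this to classifying spaces with virtually cyclic stabilizers.
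\end{abstract}

\section{Introduction}

A model for $\uE G$ is a $G$-CW complex with finite stabilizers in which every finite subgroup of $G$ has a contractible fixed point set. The least dimension of a model is denoted by $\ugd(G)$. Its algebraic counterpart over a commutative ring $R$ is the Bredon cohomological dimension $\ucd_R(G)$, and we omit $R$ when $R=\Z$. One has $\ucd(G)\leq\ugd(G)\leq\max\{3,\ucd(G)\}$ (see \cite{LM}).

For a finite subgroup $H\leq G$, let $WH=N_G(H)/H$ be its Weyl group. Suppose that $G$ is of type $\underline{\mathrm{FP}}$, as is the case when it has a cocompact model for $\uE G$. Then $G$ is a \emph{Bredon duality group} if, for every finite $H$, the cohomology $H^*(WH;\Z[WH])$ is torsion-free and concentrated in a single degree $d_H$. It is a \emph{Bredon--Poincar\'e duality group} if this cohomology is always infinite cyclic (see \cite{DL,MP,SJG}). The number $d_1$ equals $\mathrm{vcd}(G)$ when $G$ is virtually torsion-free.

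A torsion-free duality group has cohomological dimension $d_1$. Mart\'inez-P\'erez asked whether $\ucd(G)=\mathrm{vcd}(G)$ for every virtually torsion-free Bredon duality group \cite[Question 5.8]{MP}. St.~John-Green asked whether any Bredon duality group has $\ucd(G)\neq d_1$ \cite[Question 1.7.2]{SJG}. Without a duality hypothesis, groups with $\mathrm{vcd}(G)<\ucd(G)$ were found by Leary and Nucinkis \cite{LN}, and further examples appear in \cite{MP,DP}. The first examples with cocompact models are due to Leary and Petrosyan \cite{LP}. Our first theorem answers both questions.

\begin{thma}
Let $d$ and $k$ be integers with $2\leq d<k\leq 3d/2$. There is a virtually torsion-free Bredon duality group $G$, with a cocompact model for $\uE G$, such that
\[ \mathrm{vcd}(G)=d_1=d\qquad\text{and}\qquad \ucd(G)=\ugd(G)=k. \]
Moreover, either one of the following can be arranged.
\begin{itemize}
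\item[(a)] $\ucd_R(G)=k$ for every non-zero commutative ring $R$.
\item[(b)] Every finite subgroup of $G$ is an elementary abelian $2$-group.
\end{itemize}
\end{thma}

The groups are products of finite extensions of right-angled Coxeter groups with a free abelian group. The construction and the source of the dimension gap are those of \cite{LP}. In particular, the basic group in (a) and the gap for it are due to Leary and Petrosyan. What we add is duality for all Weyl groups, together with the example behind (b).

Part (b) should be compared with the next theorem, which shows that Poincar\'e duality is more rigid.

\begin{thmb}
Let $G$ be a group with $\ucd(G)<\infty$ whose finite subgroups are nilpotent. Suppose that, for every finite $H\leq G$, the group $WH$ is of type $\mathrm{FP}_\infty$ and $H^*(WH;\Z[WH])$ is infinite cyclic, concentrated in degree $d_H$. Then $\ucd(G)=d_1$. In particular, this holds for Bredon--Poincar\'e duality groups with nilpotent finite subgroups.
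\end{thmb}

We do not know whether nilpotency can be dropped. Thus the restriction of the two questions above to Bredon--Poincar\'e duality groups is settled here only under this hypothesis.

For a Bredon duality group, let $\mathcal V(G)$ be the set of all $d_H$ with $H$ finite and non-trivial. St.~John-Green realized arbitrary sets $\mathcal V(G)$ by Bredon duality groups and many sets by Bredon--Poincar\'e duality groups. He asked whether the latter realize all sets \cite[Question 1.7.1]{SJG}. An elementary construction shows that they do.

\begin{thmc}
Let $n\geq1$ and $V\subseteq\{0,\dots,n\}$. There is a virtually torsion-free Bredon--Poincar\'e duality group $G$ with $\ucd(G)=d_1=n$ and $\mathcal V(G)=V$. It has a cocompact model for $\uE G$ in which all fixed point sets of finite subgroups are manifolds.
\end{thmc}

Finally, write $\uugd(\Gamma)$ for the least dimension of a classifying space of $\Gamma$ for the family of virtually cyclic subgroups. The inequality $\uugd(\Gamma)\leq\ugd(\Gamma)+1$ fails for some torsion-free integral linear groups \cite{DP}. Theorem B gives a condition under which it holds.

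\begin{corollary*}
Let $\Gamma$ be a torsion-free discrete subgroup of $\mathrm{GL}(m,\mathbb R)$ of cohomological dimension $d\geq3$. If the centralizer of every element of $\Gamma$ is a Poincar\'e duality group, then $\uugd(\Gamma)\leq d+1$.
\end{corollary*}

\noindent The theorems are proved in Section 5 and the Corollary in Section 6.

\section{A relative chain complex}

We recall a standard way of computing Bredon cohomology (compare \cite{DMP}). Let $X$ be a model for $\uE G$ and let $K\leq G$ be finite. Denote by $X^{>K}$ the set of points whose stabilizer properly contains $K$, and put $X^{\sing}=X^{>1}$. The cellular chain complex $C_*(X^K,X^{>K})$ consists of free $\Z[WK]$-modules. For a $\Z[WK]$-module $U$, define
\[ E^j_K(U)=H^j\big(\mathrm{Hom}_{\Z[WK]}(C_*(X^K,X^{>K}),U)\big). \]
This is the Bredon cohomology of $G$ for the coefficient system that takes the value $U$ on $G/K$ and vanishes on all non-isomorphic orbits.

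\begin{lemma}\label{lem:relative}
\begin{itemize}
\item[(a)] If $H^j(X/G,X^{\sing}/G;R)\neq0$, then $\ucd_R(G)\geq j$.
\item[(b)] Suppose that $\ucd(G)<\infty$ and that the finite subgroups of $G$ have bounded order. If $E^j_K(U)=0$ for all $j>n$, all finite $K$ and all free $\Z[WK]$-modules $U$, then $\ucd(G)\leq n$.
\end{itemize}
\end{lemma}

\begin{proof}
The group in (a) is $E^j_1(R)$, for the trivial action on $R$.

For (b), fix $K$. The functors $E^j_K$ turn short exact sequences into long exact sequences, and they vanish for $j>\ucd(G)$. Every module is a quotient of a free module. Descending induction on $j$ therefore gives $E^j_K(U)=0$ for all $j>n$ and all $U$.

Now filter an arbitrary coefficient system by the subsystems supported on the orbits $G/H$ with $|H|\leq i$. This filtration is finite. Each of its quotients is a product of systems supported on a single isomorphism class of orbits. Hence all Bredon cohomology vanishes above degree $n$.
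\end{proof}

If $X$ is cocompact, then $WH$ acts properly and cocompactly on the contractible complex $X^H$. In that case
\begin{equation}\label{eq:compact}
H^*(WH;\Z[WH])\cong H^*_c(X^H;\Z)
\end{equation}
(see \cite[VIII.7]{Brown}). These groups are not all zero, because $WH$ is of type FP over $\Q$.

\section{On fixed point sets in Davis complexes}

We refer to \cite{Davis} for background. Let $L$ be a finite flag complex with vertex set $S$, and let $W_L$ be the associated right-angled Coxeter group. We allow the empty set as a simplex of $L$. The Davis complex $\Sigma_L$ is a CAT(0) cube complex with vertex set $W_L$. Its cubes are the cosets $wW_\sigma$, where $\sigma$ is a simplex and $W_\sigma\cong(\Z/2)^\sigma$. The kernel of $W_L\to(\Z/2)^S$ is torsion-free.

Write $L-\sigma$ for the full subcomplex spanned by the vertices outside $\sigma$. Davis proved that
\begin{equation}\label{eq:davis}
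H^i_c(\Sigma_L;\Z)\cong\bigoplus_{w\in W_L}\widetilde H^{i-1}(L-\sigma(w);\Z),
\end{equation}
where $\sigma(w)$ is the simplex of generators with which a reduced word for $w$ can end \cite[Theorem 8.5.1]{Davis}. Here $\widetilde H^{-1}(\emptyset;\Z)=\Z$.

Let a finite group $Q$ act admissibly on $L$, meaning that the stabilizer of each simplex fixes it pointwise. Then $G=W_L\rtimes Q$ is virtually torsion-free, and $\Sigma_L$, after subdivision, is a cocompact model for $\uE G$.

\begin{lemma}\label{lem:fixed}
Every finite subgroup of $G$ is conjugate to a subgroup $H\leq W_\sigma\times P$, where $P\leq Q$ fixes the simplex $\sigma$, and $H$ projects onto $P$ and onto each factor $\Z/2$ of $W_\sigma$. For such a subgroup, $\Sigma_L^H$ is homeomorphic to $\Sigma_M$, where $M=\lk(\sigma)^P$.
\end{lemma}

\begin{proof}
A finite subgroup $H$ fixes a point, so it preserves a cube. Choose an invariant cube $c$ of least dimension. After conjugation, $c=[-1,1]^\sigma$ is the cube $W_\sigma$. By admissibility, its stabilizer is $W_\sigma\times Q_\sigma$, with the second factor acting trivially on $c$. Each coordinate of $c$ is reversed by some element of $H$, since otherwise a proper face would be invariant. Taking $P$ to be the image of $H$ in $Q$ proves the first statement.

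Put $\Lambda=\lk(\sigma)$. The subcomplex $\Sigma_{\sigma*\Lambda}=c\times\Sigma_\Lambda$ is $H$-invariant. The group $H$ fixes only the centre of $c$, and it acts on $\Sigma_\Lambda$ through $P$. A cube of $\Sigma_L$ that meets $\{0\}\times\Sigma_\Lambda$ contains a cube $wW_\sigma$ with $w\in W_\Lambda$, and so lies in $c\times\Sigma_\Lambda$. It follows that $\{0\}\times\Sigma_\Lambda^P$ is non-empty, open and closed in the connected set $\Sigma_L^H$. The two sets are therefore equal.

Finally, $\Sigma_M\subseteq\Sigma_\Lambda^P$. A $P$-fixed point sufficiently near $\Sigma_M$ lies in the interior of a $P$-invariant cube $wW_\tau$ with $w\in W_M$. As $w$ commutes with $P$, the simplex $\tau$ is $P$-invariant, and hence lies in $M$. So $\Sigma_M$ is open and closed in the connected set $\Sigma_\Lambda^P$, and they coincide.
\end{proof}

Call a flag complex $M$ \emph{inseparable} if $M-\sigma$ is non-empty and connected for every simplex $\sigma$, including the empty one.

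\begin{proposition}\label{prop:duality}
Suppose that $L$ is connected and two-dimensional, and that
\begin{itemize}
\item[(a)] $H^2(L;\Z)=0$;
\item[(b)] the link of every vertex of $L$ is inseparable;
\item[(c)] for every non-trivial $P\leq Q$, the complex $L^P$ is a circle or a (possibly empty) forest.
\end{itemize}
Then $H^*_c(\Sigma_L^H;\Z)$ is free abelian and concentrated in one degree for every finite $H\leq G$. For $H=1$, this degree is $2$.
\end{proposition}

\begin{proof}
We first check that $L$ is inseparable. Delete the vertices of a simplex one at a time. When a vertex $v$ is deleted, its link in the remaining complex has the form $\lk(v)-\tau$ for a simplex $\tau$ of $\lk(v)$. This link is non-empty and connected by (b). So the complex stays non-empty and connected.

By Lemma \ref{lem:fixed}, it suffices to compute $H_c^*(\Sigma_M;\Z)$ for $M=\lk(\sigma)^P$. If $\sigma$ has at least two vertices, then $M$ is empty or discrete. The same holds by (c) if $\sigma$ is a vertex and $P\neq1$. In the remaining cases $M$ is a vertex link, a circle, a forest, or $L$. We apply \eqref{eq:davis}.

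If $M$ is a simplex, possibly empty, then $\Sigma_M$ is a cube, and the cohomology is $\Z$ in degree $0$.

If $M$ is any other forest, then each $M-\tau$ is a non-empty forest. Only $\widetilde H^0$ contributes, so the cohomology is free and concentrated in degree $1$.

Otherwise $M$ is a vertex link, a circle with at least four vertices, or $L$. Then $M$ is inseparable and $H^2(M;\Z)=0$. Since $\dim M\leq2$, restriction to any subcomplex is onto in degree $2$, so $H^2(M-\tau;\Z)=0$. Only the free abelian groups $H^1(M-\tau;\Z)$ contribute. The cohomology is thus free and concentrated in degree $2$.
\end{proof}

Let $L^{\sing}$ be the set of points of $L$ with non-trivial stabilizer in $Q$. The next observation is the one used in \cite{LP}.

\begin{lemma}\label{lem:cone}
If $Q\neq1$, then $H^3(\Sigma_L/G,\Sigma_L^{\sing}/G;R)\cong H^2(L/Q,L^{\sing}/Q;R)$.
\end{lemma}

\begin{proof}
The Davis chamber is a strict fundamental domain for $W_L$ and is $Q$-equivariantly homeomorphic to the cone on $L$. Its points with non-trivial stabilizer in $W_L$ form the base of the cone. Put $A=L/Q$ and $B=L^{\sing}/Q$. The pair $(\Sigma_L/G,\Sigma_L^{\sing}/G)$ is then $(CA,A\cup CB)$, and
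\[ H^3(CA,A\cup CB;R)\cong\widetilde H^2(A\cup CB;R)\cong H^2(A,B;R).\qedhere \]
\end{proof}

To verify hypothesis (b) of Proposition \ref{prop:duality}, call a compact $2$-dimensional polyhedron \emph{simple} if the link of each point is homeomorphic to a circle, a theta graph, or the complete graph $K_4$.

\begin{lemma}\label{lem:simple}
Let $L$ be the barycentric subdivision of a triangulation of a simple polyhedron. Then every vertex link of $L$ is inseparable.
\end{lemma}

\begin{proof}
Such a link $\Lambda$ is connected, has no cut vertex, and has at least four vertices. Every triangle of $L$ has two edges that meet the interior of an original triangle, and each of these lies on exactly two triangles of $L$. Hence every edge $uw$ of $\Lambda$ has an endpoint of valence two, say $w$. The graph $\Lambda-u$ is connected and has $w$ as a leaf. So $\Lambda-\{u,w\}$ is connected and non-empty.
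\end{proof}

In the two examples below, $L$ is the barycentric subdivision of an invariant triangulation of the polyhedron described. In particular, $L$ is flag and the action is admissible.

\begin{example}\label{ex:A5}
Take the $2$-skeleton of the Poincar\'e dodecahedral space with its action of $Q=A_5$, as in \cite{BLN,LP}. It has five vertices, ten edges and six pentagons. It is acyclic, being a spine of the punctured homology sphere. Every edge lies on three pentagons and every vertex has link $K_4$, so it is simple.

The group $Q$ acts simply transitively on the sixty flags (vertex, edge, pentagon). The sides of the corresponding triangles have stabilizers of orders $2$, $2$ and $3$. Thus $L/Q$ is a triangle with boundary $L^{\sing}/Q$, and
\[ H^2(L/Q,L^{\sing}/Q;R)=R. \]
A subgroup of prime order $p$ fixes a graph. This graph is $\mathbb F_p$-acyclic by Smith theory, so it is a tree. Consequently $L^P$ is a forest for every $P\neq1$, and Proposition \ref{prop:duality} applies.
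\end{example}

\begin{example}\label{ex:C2}
Take the presentation complex of
\[ \langle a,x,y\mid a^{-1}x^2y,\ a^{-1}y^2x\rangle . \]
Let $Q=\Z/2$ fix the loop $a$ pointwise, exchange $x$ with $y$, and exchange the two $2$-cells. The fixed point set is the circle $a$. The coboundary map into degree $2$ has matrix
\[ \begin{pmatrix}-1&2&1\\-1&1&2\end{pmatrix}. \]
Its first two columns have determinant $1$, so $H^2(L;\Z)=0$.

Write $e_0$ and $e_1$ for the two ends of an edge $e$. The link of the vertex has the eight edges
\[ x_0x_1,\quad x_0y_1,\quad y_0x_1,\quad y_0y_1,\quad x_0a_0,\quad a_0y_0,\quad x_1a_1,\quad a_1y_1, \]
and so is a subdivision of $K_4$. The edges $a,x,y$ lie on two, three and three sheets respectively. Hence the complex is simple and Proposition \ref{prop:duality} applies.

The quotient $L/Q$ is the presentation complex of $\langle a,x\mid a^{-1}x^3\rangle$, and $L^{\sing}/Q$ is the loop $a$. Therefore
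\[ H^2(L/Q,L^{\sing}/Q;R)=R/3R. \]
By Lemma \ref{lem:fixed}, all finite subgroups of $W_L\rtimes Q$ are elementary abelian $2$-groups.
\end{example}

\section{On finite subgroups with Poincar\'e duality centralizers}

Say that a group $A$ has \emph{formal dimension} $a$ if it is of type $\mathrm{FP}_\infty$, has finite rational cohomological dimension, and $H^*(A;\Z A)$ is infinite cyclic and concentrated in degree $a$. This property, and the number $a$, are unchanged by passing to subgroups or overgroups of finite index. They are also unchanged by forming quotients or extensions with finite kernel. Such a group is a Poincar\'e duality group of dimension $a$ over $\Q$. We need the following form of an argument of Strebel \cite{Strebel}.

\begin{lemma}\label{lem:strebel}
Let $A\leq B$ have formal dimensions $a$ and $b$. Then $a\leq b$, with equality if and only if $[B:A]<\infty$.
\end{lemma}

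\begin{proof}
The numbers $a$ and $b$ are the rational homological dimensions, so $a\leq b$, with equality when the index is finite. Suppose that the index is infinite, and let $U$ be a $\Q A$-module. By Shapiro's lemma and duality,
\[ H_b(A;U)\cong H_b(B;\mathrm{Ind}_A^BU)\cong H^0(B;\omega\otimes\mathrm{Ind}_A^BU), \]
where $\omega$ is the orientation module. The last group is zero, because an invariant element would have finite $B$-invariant support in $B/A$. Hence $a<b$.
\end{proof}

For the rest of this section, $G$ satisfies the hypotheses of Theorem B. Then $\mathrm{cd}_\Q(G)\leq\ucd(G)<\infty$. A group of type $\mathrm{FP}_\infty$ and finite rational cohomological dimension has a bound on the orders of its finite subgroups \cite[\S5]{Kropholler}, so $G$ has such a bound. For finite $H$, the groups $C_G(H)$, $N_G(H)$ and $WH$ have formal dimension $d_H$. By Lemma \ref{lem:strebel}, if $H\leq K$ are finite then $d_K\leq d_H$, with equality exactly when $C_G(K)$ has finite index in $C_G(H)$.

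\begin{proposition}\label{prop:closure}
Let $H$ be a finite subgroup of $G$.
\begin{itemize}
\item[(a)] Among the finite subgroups $K\geq H$ with $d_K=d_H$, there is one, denoted $\overline H$, that contains all the others.
\item[(b)] If $H\leq H'$ and $H'$ is finite, then $\overline H\leq\overline{H'}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\mathcal P$ be the set of these subgroups. Each of them lies in a maximal member of $\mathcal P$. Suppose that there are two distinct maximal members $B$ and $B'$, and choose them so that $K=B\cap B'$ has the largest possible order. By nilpotency, $A=N_B(K)$ and $A'=N_{B'}(K)$ both properly contain $K$.

The groups $K$, $A$ and $A'$ lie in $\mathcal P$. Hence $D=C_G(A)\cap C_G(A')$ has finite index in $C_G(K)$, and therefore in $N_G(K)$. The group $M=\langle A,A'\rangle$ lies in $N_G(K)$ and centralizes $D$, so its centre has finite index. By Schur's theorem, $[M,M]$ is finite. The abelianization of $M$ is generated by finitely many torsion elements, so $M$ is finite. Since $C_G(M)=D$, we have $M\in\mathcal P$.

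Let $B''$ be a maximal member of $\mathcal P$ containing $M$. Both $B''\cap B$ and $B''\cap B'$ are larger than $K$. The choice of $K$ forces $B=B''=B'$, a contradiction.

(b) Every subgroup of a finite nilpotent group is subnormal, so we may assume that $H$ is normal in $H'$. By uniqueness, $H'$ normalizes $\overline H$, and so $M=H'\overline H$ is finite. Its centralizer $C_G(H')\cap C_G(\overline H)$ has finite index in $C_G(H')\cap C_G(H)=C_G(H')$. Thus $d_M=d_{H'}$, and $\overline H\leq M\leq\overline{H'}$.
\end{proof}

Call $H$ \emph{closed} if $H=\overline H$. Each $\overline H$ is closed, and so are conjugates of closed subgroups. By (b), intersections of closed subgroups are closed. By (a), a chain $K_0<K_1<\dots<K_p$ of closed subgroups satisfies
\begin{equation}\label{eq:drop}
d_{K_p}\leq d_{K_0}-p.
\end{equation}

\begin{lemma}\label{lem:model}
There is a model for $\uE G$ all of whose stabilizers are closed.
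\end{lemma}

\begin{proof}
Let $\Omega$ be the disjoint union of the sets $G/K$ with $K$ closed. Let $X$ be the realization of the simplicial set with $p$-simplices $\Omega^{p+1}$. Its stabilizers are intersections of closed subgroups. For finite $H$, the set $\Omega^H$ is non-empty, and $X^H$ is obtained from $\Omega^H$ by the same construction. It is therefore contractible.
\end{proof}

\section{The proofs of the main theorems}

\begin{proof}[Proof of Theorem A]
Let $G_0=W_L\rtimes Q$ be the group from Example \ref{ex:A5} in case (a), and from Example \ref{ex:C2} in case (b). Put $m=k-d$ and $r=d-2m\geq0$, and define
\[ G=G_0^m\times\Z^r,\qquad X=\Sigma_L^m\times\mathbb R^r. \]
Then $G$ is virtually torsion-free and $X$ is a cocompact model for $\uE G$ of dimension $3m+r=k$.

If a finite subgroup $H\leq G$ has projections $H_1,\dots,H_m$ to the copies of $G_0$, then
\[ X^H=\Sigma_L^{H_1}\times\dots\times\Sigma_L^{H_m}\times\mathbb R^r. \]
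By Proposition \ref{prop:duality} and the K\"unneth formula, $H^*_c(X^H;\Z)$ is free abelian and concentrated in one degree. For $H=1$, the degree is $2m+r=d$. By \eqref{eq:compact}, $G$ is a Bredon duality group with $\mathrm{vcd}(G)=d_1=d$.

A point of $X$ has non-trivial stabilizer exactly when one of its first $m$ coordinates does. So $(X/G,X^{\sing}/G)$ is the product of $m$ copies of the pair $(\Sigma_L/G_0,\Sigma_L^{\sing}/G_0)$ and an $r$-torus. Its cohomology in the top degree $k$ is the tensor product over $R$ of the top cohomology groups of the factors. By Lemma \ref{lem:cone} and the two examples, this is $R$ in case (a) and $R/3R$ in case (b).

Lemma \ref{lem:relative}(a) now gives $\ucd_R(G)\geq k$ for all non-zero $R$ in case (a), and for $R=\Z$ in case (b). The model $X$ provides the opposite inequality. In case (b), every finite subgroup embeds in a product of elementary abelian $2$-groups.
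\end{proof}

\begin{proof}[Proof of Theorem B]
We have $\ucd(G)\geq\mathrm{cd}_\Q(G)=d_1$. For the converse we use Lemma \ref{lem:relative}(b) with the model $X$ of Lemma \ref{lem:model}. The method of resolving by chains of finite subgroups is standard (compare \cite{MP}). The point here is that only closed subgroups are needed.

Let $K$ be finite and let $U$ be a free $\Z[WK]$-module. If $K$ is not closed, then $X^K=X^{>K}$ and $E^*_K(U)=0$. So let $K$ be closed, and put
\[ D_p=\bigoplus_{K=K_0<K_1<\dots<K_p}C_*(X^{K_p}), \]
where the sum runs over chains of closed subgroups. Define $D_p\to D_{p-1}$ as the alternating sum of the maps that omit one of $K_1,\dots,K_p$. When $K_p$ is omitted, we use the inclusion $X^{K_p}\subseteq X^{K_{p-1}}$. These maps are $WK$-equivariant, and we claim that
\[ \dots\to D_1\to D_0\to C_*(X^K,X^{>K})\to0 \]
is exact.

Indeed, the complex $D_\bullet$ is a direct sum, as a complex of abelian groups, over the cells of $X^K$. A cell with stabilizer $K$ contributes one copy of $\Z$ to $D_0$ and nothing else. A cell with stabilizer $B>K$ contributes the augmented chain complex of the poset of closed subgroups $K'$ with $K<K'\leq B$. This poset has the largest element $B$, so the contribution is acyclic. This proves the claim. By \eqref{eq:drop}, the resolution has finite length.

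Each $X^{K_p}$ is contractible, so $D_p$ is quasi-isomorphic to the permutation module on the set of chains of length $p$. Shapiro's lemma gives a spectral sequence
\[ E_1^{p,q}=\prod_{c}H^q(S_c;U)\ \Longrightarrow\ E^{p+q}_K(U), \]
where $c=(K_0<\dots<K_p)$ runs over representatives of the $WK$-orbits of chains and
\[ S_c=\Big(\bigcap_{i=0}^pN_G(K_i)\Big)\Big/K. \]
The intersection lies between $C_G(K_p)$ and $N_G(K_p)$. Hence $S_c$ has formal dimension $d_{K_p}$. Since $U$ is free over $\Z S_c$ and $S_c$ is of type $\mathrm{FP}_\infty$, the group $H^q(S_c;U)$ vanishes unless $q=d_{K_p}$. By \eqref{eq:drop}, every non-zero term satisfies $p+q\leq d_K\leq d_1$. So $E^j_K(U)=0$ for $j>d_1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem C]
Assume first that $n\notin V$. Choose a flag PL triangulation $L$ of $S^{n-1}$ and, for each $v\in V$, a simplex $\sigma_v$ with $n-v$ vertices. We require these simplices to be pairwise disjoint, with no edge joining two of them. For $n\geq2$, a sufficiently fine iterated barycentric subdivision of the boundary of the $n$-simplex contains such simplices. For $n=1$, at most one is needed.

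Let $w_v\in W_L$ be the product of the vertices of $\sigma_v$. Let $\phi\colon W_L\to(\Z/2)^S$ be the abelianization, let $B$ be the span of the vectors $\phi(w_v)$, and put $G=\phi^{-1}(B)$. This is a normal subgroup of finite index in $W_L$. So $\Sigma_L$ is a cocompact model for $\uE G$, and it is a contractible $n$-manifold.

Every finite subgroup of $G$ is conjugate in $W_L$ to a subgroup of $G\cap W_\tau$ for some simplex $\tau$. The map $\phi$ is injective on $W_\tau$, and its image consists of the vectors supported in $\tau$. The support of a vector in $B$ is a union of some of the $\sigma_v$, and $\tau$ contains at most one $\sigma_v$. It follows that the non-trivial finite subgroups of $G$ are exactly the $W_L$-conjugates of the groups $\langle w_v\rangle$.

By Lemma \ref{lem:fixed}, the fixed point set of $w_v$ is homeomorphic to $\Sigma_{\lk(\sigma_v)}$. The link is a PL sphere of dimension $v-1$, so this is a contractible $v$-manifold. By \eqref{eq:compact}, $G$ is a Bredon--Poincar\'e duality group with $d_1=n$ and $\mathcal V(G)=V$. Also $n=\mathrm{vcd}(G)\leq\ucd(G)\leq\dim\Sigma_L=n$.

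If $n\in V$, construct a group for $V\smallsetminus\{n\}$ as above and take its product with a group of order two that acts trivially on $\Sigma_L$. The fixed point sets of non-trivial finite subgroups are then the previous ones together with $\Sigma_L$ itself.
\end{proof}

\section{The case of discrete linear groups}

Let $\Gamma$ be a discrete subgroup of $\mathrm{GL}(m,\mathbb R)$. We use two results of Degrijse, K\"ohl and Petrosyan \cite[Theorem A and Lemma 3.1]{DKP}. First, $\uugd(\Gamma)$ is finite. Second, every commensurability class of infinite cyclic subgroups contains a subgroup $H$ whose commensurator equals its normalizer $N_\Gamma(H)$.

For such an $H$, a model for $\uE(N_\Gamma(H)/H)$ is a classifying space of $N_\Gamma(H)$ for the family consisting of its finite subgroups and its subgroups commensurable with $H$. The push-out of L\"uck and Weiermann \cite[Theorem 2.3 and Remark 2.5]{LW} therefore gives
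\begin{equation}\label{eq:pushout}
\uugd(\Gamma)\leq\sup_H\ \max\big\{\ugd(\Gamma)+1,\ \ugd(N_\Gamma(H)/H)\big\},
\end{equation}
where $H$ runs over the chosen representatives.

\begin{proof}[Proof of the Corollary]
Fix $H$ as above and put $G=N_\Gamma(H)/H$. If $Y$ is a finite dimensional classifying space of $\Gamma$ for the virtually cyclic subgroups, then $Y^H$ is a model for $\uE G$. So $\ucd(G)<\infty$.

A finite subgroup of $G$ has the form $K/H$, with $K$ torsion-free and virtually cyclic. Thus $K$ is infinite cyclic and $K/H$ is cyclic. Since $N_\Gamma(K)$ commensurates $H$, it lies in $N_\Gamma(H)$. The Weyl group of $K/H$ is therefore $N/K$, where $N=N_\Gamma(K)$.

The group $N$ contains the Poincar\'e duality group $C_\Gamma(K)$ with index at most two, so it has formal dimension $e$ for some $e\leq d$. As $N$ and $K$ are of type $\mathrm{FP}_\infty$, so is $N/K$ \cite[Proposition 2.7]{Bieri}. The cohomology $H^*(K;\Z N)$ is concentrated in degree $1$, where it is a free $\Z[N/K]$-module of rank one. The Lyndon--Hochschild--Serre spectral sequence gives
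\[ H^i(N/K;\Z[N/K])\cong H^{i+1}(N;\Z N), \]
which is $\Z$ for $i=e-1$ and zero otherwise.

Theorem B now applies to $G$ and yields $\ucd(G)\leq d-1$. Hence $\ugd(G)\leq\max\{3,d-1\}\leq d$. Since $d\geq3$, we also have $\ugd(\Gamma)=d$. The result follows from \eqref{eq:pushout}.
\end{proof}

\end{document}
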